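\documentclass[twocolumn,pra,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Survival and reconnection of Chern bands in one-dimensional nonlinear bichromatic superlattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much interaction the Chern numbers of a one-dimensional bichromatic superlattice can tolerate. Previous treatments lose the invariant when the interaction $g$ reaches the size of the gap and the nonlinear Bloch bands form loops. Treating a looped band as a closed surface of stationary states, we prove that the invariant survives much longer. For a primary lattice of any depth and a weak period-$q$ lattice of depth $v_2$, the lowest band remains a torus of Chern number one up to a sharp threshold $|g|\propto v_2^{1/(q-1)}$, although loops appear at $|g|\propto v_2$. The prefactor is explicit. For $q=3$, three tori with Chern numbers $(1,-2,1)$ reconnect at $|g|\propto\sqrt{v_2}$ into one surface of genus $13$ and Chern number zero. We also prove that, for $q=3$, no stronger repulsion restores the Chern number of the lowest band. All results concern the continuum Gross-Pitaevskii equation.
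\end{abstract}

\maketitle

\section{Introduction}

A one-dimensional superlattice acquires Chern numbers when the phase of its modulation is regarded as a second quasimomentum \cite{TKNN,Lang,Kraus}. For weakly interacting bosons the Bloch problem becomes nonlinear. Liu {\it et al.} \cite{Liu} studied it for a bichromatic potential. For period three they found numerically that the lowest nonlinear bands have Chern numbers $1$, $-2$ and $1$, both without interaction and with repulsion. They gave no proof and no range of validity.

Later work indicates that this range is set by the linear gap. Sone {\it et al.} \cite{Sone} defined a nonlinear Chern number for single-valued bands and proved a bulk-boundary correspondence for nonlinearities small compared with the gap. They also found amplitude-driven transitions in a solvable model whose bands remain single valued. A contact interaction comparable to the gap, however, produces swallowtail loops \cite{WuNiu,Diakonov}, and in a two-color lattice a weak interaction suffices \cite{Seaman}. In two-band models the Chern number has been found to become ill defined, or to lose its quantization, at the onset of the loops \cite{Bomantara,Tuloup}. Two observations point beyond this picture. Chen {\it et al.} \cite{Chen} noted, in a chiral chain, that a phase winding remains an integer if it is followed around the whole loop. J\"urgensen {\it et al.} \cite{Jurgensen} traced the end of soliton pumping to bifurcations of the soliton path. These raise three questions about the model of Ref.~\cite{Liu}. Does a looped band still carry its Chern number? What ends it, and at which interaction? Can it return at strong coupling?

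We answer them for a weak secondary lattice. Loops only fold the bands. The topology changes later, when an umklapp process of order $g^{q-1}$ pins the nodes of the band-edge states to the primary lattice. The ratio of this threshold to the gap diverges as $v_2\to0$. Section \ref{model} defines the model and the invariant. Section \ref{results} states two theorems and proves them: subsection A reduces the spectrum near a gap, B shows that the umklapp amplitudes never vanish, C finds the topology of the bands, and D treats stronger repulsion. Section \ref{summary} summarizes the results and their limits.

\section{Model}\label{model}

In units $\hbar=m=1$, the stationary states obey
\begin{gather}
-\tfrac12\psi''+V\psi+g|\psi|^2\psi=\mu\psi,\qquad V=V_1+V_2,\label{gp}\\
V_1=-v_1\cos2\pi x,\quad V_2=v_2\cos(2\pi x/q+\delta),\nonumber
\end{gather}
with $v_1,v_2>0$ and an integer $q\ge3$. This is the model of Ref.~\cite{Liu}, with the origin moved to a well. We write $\langle\cdot\rangle$ for the mean over a period $q$. A nonlinear Bloch state is a solution, taken up to a constant phase, with
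\begin{equation}
\psi(x+q)=e^{ikq}\psi(x),\qquad\langle|\psi|^2\rangle=1 .
\end{equation}
Thus $g$ includes the mean density. Let $\mathcal S_g$ be the set of all such $(k,\delta,\psi)$, with $k$ taken modulo $2\pi/q$, $\delta$ modulo $2\pi$, and the $H^1(0,q)$ topology on $\psi$.

A {\it closed family} is a continuous map of a closed oriented surface $\Sigma$ into $\mathcal S_g$. Its degree $d$ is that of its projection to the $(k,\delta)$ torus, oriented by $dk\wedge d\delta$. Its Chern number $C$ is that of the line bundle $\mathbb C\psi$. For a smooth family,
\begin{equation}
C=\frac1{2\pi}\int_\Sigma d\mathsf a,\qquad
\mathsf a=i\langle\bar u\,du\rangle,\quad u=e^{-ikx}\psi .
\end{equation}
For a single-valued band this is the invariant of Ref.~\cite{Liu}. For a looped band it sums over all sheets with their orientations.

If no member of a closed family vanishes at some fixed $x_0$, then $\psi(x_0)>0$ is a global gauge and $C=0$ \cite{Kohmoto}. We call this the {\it pinning criterion}. A state that has a zero is real up to a phase, by uniqueness for the initial value problem. We say that a family has {\it order $N$} if no member has more than $N$ zeros per period. If every member lies in the $N$th band of its own potential $V+g|\psi|^2$, as in the iteration of Ref.~\cite{Liu}, the family has order $N$.

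We need some facts about $H_0=-\frac12\partial_x^2+V_1$. On the coefficients of $\sum_pa_pe^{2\pi ipx}$, $p\in\kappa/2\pi+\mathbb Z$, the operator $H_0/2\pi^2$ acts as
\begin{equation}
(Ta)_p=p^2a_p-\beta(a_{p+1}+a_{p-1}),\quad\beta=\frac{v_1}{4\pi^2}.
\end{equation}
By the Perron-Frobenius theorem, the lowest eigenvalue $E(\kappa)$ of $H_0$ is simple, its normalized eigenfunction $\phi_\kappa$ has all $a_p>0$, and the resolvent below $E(\kappa)$ has positive entries. In particular the first gap of $H_0$ is open, and we fix an energy $\Lambda$ in it. For $0<\kappa<\pi$, Floquet theory gives $E'(\kappa)>0$, and the phase of $\phi_\kappa$ grows monotonically by $\kappa$ per unit length \cite{Hill}.

Folding this band gives $q$ subbands, which cross at $\kappa=\pm n\pi/q$, $1\le n<q$. We treat $n=1$ for every $q$, setting $t=1$, and $n=2$ for $q=3$, setting $t=-1$. At a crossing put $\kappa=n\pi/q$, $\phi=\phi_\kappa$, $E=E(\kappa)$, $J=E'(\kappa)$, and
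\begin{gather}
I_n=\langle|\phi|^4\rangle,\qquad b_n=\langle e^{-2\pi itx/q}\phi^2\rangle,\nonumber\\
\Omega_n=\sum_{i+j+l=q-2}\langle\phi\,y_iy_jy_l\rangle .\label{omega}
\end{gather}
Here $y_0=\phi$ and, for $1\le m\le q-2$,
\begin{equation}
y_m=(H_0-E)^{-1}\sum_{i+j+l=m-1}y_iy_jy_l .\label{rec}
\end{equation}
The inverse is taken at quasimomentum $(2m+1)\kappa$. It exists because $(2m+1)\kappa\ne\pm\kappa$ modulo $2\pi$. Positivity of the $a_p$ gives $b_n>0$, and $b_nv_2$ is the linear gap to first order. We drop the index $n$ when the crossing is fixed.

\section{Results and discussions}\label{results}

\begin{theorem}\label{t1}
For every $v_1>0$ and $q\ge3$, the amplitudes $\Omega_n$ above are nonzero, and there are $g_0,\epsilon_0>0$ with the following property. For $0<v_2<\epsilon_0$ and each sign of $g$ there are thresholds
\begin{equation}
g_n=2\left(\frac{b_nv_2}{2|\Omega_n|}\right)^{\frac1{q-1}}
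\left[1+O\big(v_2^{\frac1{q-1}}\big)\right]\label{gn}
\end{equation}
such that, for $|g|\le g_0$:

(a) If $|g|<g_1$, the lowest linear subband continues to a connected component of $\mathcal S_g$ that is a smooth torus with $d=C=1$. At $|g|=g_1$ it touches the second subband at exactly $2q$ points. For $|g|>g_1$ the two are joined by $2q$ tubes.

(b) If $q=3$ and $|g|\ne g_1,g_2$, the states with $\mu<\Lambda$ form a smooth closed oriented surface, whose components are those of Table \ref{tab}.

(c) If $|g|\ge2b_nv_2/I_n$, the two subbands at the $n$th crossing contain at least four states with $k=n\pi/q$, for every $\delta$. They are therefore looped far below $g_n$.
\end{theorem}

\begin{table}[b]
\caption{Components for $q=3$, listed from the lowest subband upward as (genus, degree, Chern number).}\label{tab}
\begin{ruledtabular}
\begin{tabular}{ll}
$|g|<\min(g_1,g_2)$&$(1,1,1),\ (1,1,-2),\ (1,1,1)$\\
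$g_1<|g|<g_2$&$(7,2,-1),\ (1,1,1)$\\
$g_2<|g|<g_1$&$(1,1,1),\ (7,2,-1)$\\
$|g|>\max(g_1,g_2)$&$(13,3,0)$
\end{tabular}
\end{ruledtabular}
\end{table}

The second theorem has no upper bound on $g$.

\begin{theorem}\label{t2}
(a) Let $q=3$, and let $v_2$ be smaller than a constant depending only on $v_1$. For $0\le g<g_1$ there is a closed family of order one with $C=1$. For every $g>g_1$, all closed families of order one have $C=0$.

(b) For any $q$ and any $v_2<qv_1$ there is $g_\infty$ such that, for $N\ge1$ and $g\ge g_\infty N^8$, all closed families of order $N$ have $C=0$.
\end{theorem}

\subsection{Energy spectrum}

In subsections A to C, implied constants depend only on $v_1$ and $q$. We first choose a small $\eta_0$, then $g_0\ll\eta_0$, and finally $\epsilon_0$.

For a state with $\mu\le\Lambda$, Eq.~(\ref{gp}) gives
\[
\tfrac12\langle|\psi'|^2\rangle\le\Lambda+v_1+v_2+|g|\max|\psi|^2 ,
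\]
while $\max|\psi|^2\le1+2q\langle|\psi'|^2\rangle^{1/2}$. These states are therefore bounded in $H^1$, and then in $H^2$. As $g,v_2\to0$ they accumulate only at eigenfunctions of the lowest band of $H_0$. Hence, for small parameters, no state has $\mu=\Lambda$, and those with $\mu<\Lambda$ form a compact set.

Near a simple eigenvalue, the implicit function theorem gives exactly one state for each $(k,\delta)$, smooth in all parameters. We call these graphs the outer sheets. All other states lie in windows $k=\kappa+\eta$, $|\eta|\le\eta_0$, around the crossings.

In a window write $\psi=e^{i\eta x}w$, with $w(x+q)=(-1)^nw(x)$. The normalized states are the critical points, in $(w,\mu)$, of
\[
\mathcal A=\mu+\big\langle\tfrac12|w'+i\eta w|^2+(V-\mu)|w|^2+\tfrac g2|w|^4\big\rangle .
\]
Decompose $w=A\phi+B\bar\phi+\xi$, with $\xi$ orthogonal to $\phi$ and $\bar\phi$. Since $H_0-E$ is invertible on this complement, the equation for $\xi$ has a unique small solution. It is real analytic in $(A,B)$ on a fixed ball and in the parameters. Substituting it gives a reduced action $\mathcal A_r$. We use the coordinates
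\begin{gather*}
P=|A|^2+|B|^2,\quad Pz=|A|^2-|B|^2,\quad Pse^{i\varphi}=2A\bar B,\\
z=\cos\theta,\qquad s=\sin\theta,\qquad\chi=\varphi-t\delta .
\end{gather*}
At $\eta=g=v_2=0$ we have $\mathcal A_r=\mu+(E-\mu)P$, whose critical point $(P,\mu)=(1,E)$ is nondegenerate. We can thus eliminate $P$ and $\mu$ too. The states in the window are then exactly the critical points of an analytic function $\Phi$ on the sphere $(\theta,\varphi)$.

Put $\sigma=|\eta|+|g|+v_2$. The first-order part of $\Phi$ is found by setting $\xi=0$ and $P=1$, so that $|w|^2=|\phi|^2+s\,{\rm Re}(e^{i\varphi}\phi^2)$. Terms that acquire a nontrivial phase under $x\to x+1$ average to zero, and we obtain
\begin{equation}
\Phi=E+J\eta z+\frac{gI}4(2+s^2)+\frac{bv_2}2s\cos\chi+O(\sigma^2).\label{phi}
\end{equation}
The reduction preserves three exact symmetries, which come from $w(x+1)$, $\overline{w(-x)}$ and $\overline{w(x)}$:
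\begin{align}
(\varphi,\chi)&\to(\varphi+2\pi t/q,\chi),\label{s1}\\
(\varphi,\chi)&\to(-\varphi,-\chi),\label{s2}\\
(z,\eta)&\to(-z,-\eta).\label{s3}
\end{align}
The real states in the window are those with $z=\eta=0$. They are $C^1$ close to $2\,{\rm Re}(A\phi)$, so they have $n$ zeros per period.

We can now prove Theorem \ref{t1}(c). Take $\eta=0$ and $gI\ge2bv_2$. By Eq.~(\ref{phi}), the minimum of $\Phi$ on the sphere lies below its minimum on the equator by
\[
\frac{gI}4\Big(1-\frac{bv_2}{gI}\Big)^2+O(g^2)>0 .
\]
By Eq.~(\ref{s3}) there are two minima off the equator, and the extrema along the equator are two further critical points. For $g<0$ we use maxima.

\subsection{Umklapp amplitudes}

Write $\Phi=\Phi_0+v_2\Phi_1$, where $\Phi_0$ is the value at $v_2=0$. The topology is decided by the dependence of $\Phi_0$ on $\varphi$, which is invisible in Eq.~(\ref{phi}).

\begin{lemma}\label{l1}
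There is an analytic function $r(\theta,\varphi,\eta,g)$, vanishing at $\eta=g=0$, such that
\[
\partial_\varphi\Phi_0=(-g/2)^{q-1}s^q\,(\Omega\sin q\varphi+r).
\]
\end{lemma}

{\it Proof.} Set $v_2=0$. Uniqueness of $\xi$ gives $\xi(cA,cB;g)=c\,\xi(A,B;c^2g)$ for $0<c\le1$. Hence the coefficient of $g^m$ in $\mathcal A_r-\mu$ is a homogeneous polynomial of degree $2m+2$ in $A,B,\bar A,\bar B$. By phase invariance and Eq.~(\ref{s1}), every monomial that depends on $\varphi$ contains $(A\bar B)^q$ or its conjugate. Such monomials need $m\ge q-1$ and are divisible by $s^q$. For $m=q-1$ they combine into $D\,{\rm Re}(2A\bar B)^q$, with $D(\mu,\eta)$ real by Eq.~(\ref{s2}). Stationarity in $P$ and $\mu$ gives $\partial_\varphi\Phi_0=\partial_\varphi\mathcal A_r$. It remains to compute $D(E,0)$.

Take $B=\bar A$, $\mu=E$ and $\eta=0$. Then $w$ is real, and $(H_0-E)\xi$ is the projection of $-gw^3$. By Eq.~(\ref{rec}), the terms of $w$ free of $\bar A$ are $(-g)^mA^{2m+1}y_m$ for $m\le q-2$. Also
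\[
\partial_A\big[\mathcal A_r(A,\bar A)\big]=2g\langle\phi w^3\rangle .
\]
Comparing the coefficients of $g^{q-1}A^{2q-1}$ gives $2^qqD=2(-1)^q\Omega$, which proves the lemma. $\square$

A sharp threshold needs $\Omega\ne0$. This holds at every lattice depth.

\begin{lemma}\label{l2}
For all $v_1>0$, we have $\Omega_1>0$ for every $q\ge3$, and $\Omega_2<0$ for $q=3$.
\end{lemma}

{\it Proof.} For $n=1$ the quasimomenta in Eq.~(\ref{rec}) lie in $[3\pi/q,2\pi-3\pi/q]$, where the band is above $E(\pi/q)$. All the resolvents have positive entries. So all $y_m$ have positive Fourier coefficients, and $\Omega_1>0$.

For $n=2$, $q=3$ the resolvent is indefinite. Put $e=E/2\pi^2$ and $R=(T-e)^{-1}$ on $\ell^2(\mathbb Z)$. Let $c=a*a*a$ be the Fourier coefficients of $\phi^3$, where $a$ is supported on $\frac13+\mathbb Z$. Then
\[
\frac{2\pi^2}3\Omega_2=\sum_{m,m'}c_{-m}R_{mm'}c_{m'} .
\]
We will bound this by a positive multiple of ${\rm tr}\,R$.

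Let $T_p$ be the restriction of $T$ to $\{p,p+1,\dots\}$. Since $a>0$, we have $T_{1/3}>e$. The diagonal of $T_p$ increases with $p$, so
\[
\omega(p)=\beta\,[(T_p-e)^{-1}]_{pp}
\]
is positive and decreasing for $p\ge\frac13$. The eigenvalue equation gives $a_p=\omega(p)a_{p-1}$ for $p=\frac13,\frac43,\dots$ and $a_{-p}=\omega(p)a_{1-p}$ for $p=\frac23,\frac53,\dots$. The successive ratios of $a$ are thus
\[
\dots,\quad\frac1{\omega(5/3)},\quad\frac1{\omega(2/3)}=\omega(1/3),\quad\omega(4/3),\quad\dots
\]
They decrease, so $a$ is log-concave. Convolution preserves log-concavity of positive sequences (see Ref.~\cite{Hoggar}, and truncate), so $c$ is log-concave. The middle equality also shows $\omega(1)\le\omega(2/3)\le1$. Hence the even sequence $f_0=1$, $f_m=\omega(1)\cdots\omega(|m|)$ is log-concave on $\mathbb Z$.

The sequence $f$ solves $(T-e)f=0$ away from $m=0$. On $m,m'\ge1$, reduction of order gives
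\[
[(T_1-e)^{-1}]_{mm'}=f_mf_{m'}\sum_{j=1}^{\min(m,m')}\alpha_j,\quad
\alpha_j=\frac1{\beta f_{j-1}f_j}.
\]
By the Schur complement formula, $R$ is the sum of this matrix, its mirror image, and $R_{00}f_mf_{m'}$. Define
\[
S=\sum_{m\in\mathbb Z}f_mc_m,\quad S_j^\pm=\sum_{m\ge j}f_mc_{\pm m},\quad
\tau_j=\sum_{m\ge j}\frac{f_m^2}{\|f\|^2}.
\]
Then
\begin{align}
\tfrac{2\pi^2}3\Omega_2&=R_{00}S^2+2\sum_{j\ge1}\alpha_jS_j^+S_j^-,\label{o2}\\
{\rm tr}\,R/\|f\|^2&=R_{00}+2\sum_{j\ge1}\alpha_j\tau_j .\label{tr}
\end{align}

We claim that $S_j^+S_j^-\le\tau_jS^2$. We have $S^2=\sum f_mf_{m'}c_mc_{-m'}$, and $S_j^+S_j^-$ is the part of this sum with $m,m'\ge j$. Fix $m-m'$, and put $l=|m-m'|$ and $i=\min(m,m')$. Both $f_if_{i+l}$ and $c_mc_{-m'}$ are symmetric about $i=-l/2$. The second is log-concave in $i$, so it does not increase away from this center. The share of the terms with $i\ge j$ is therefore at most
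\[
\sum_{i\ge j}f_if_{i+l}\Big/\sum_{i\in\mathbb Z}f_if_{i+l}\le\tau_j .
\]
The last step holds because $f_{i+l}/f_i$ is nonincreasing. Summing over $m-m'$ proves the claim.

Equations (\ref{o2}) and (\ref{tr}) now give
\[
\tfrac{2\pi^2}3\Omega_2\le S^2\,{\rm tr}\,R/\|f\|^2 .
\]
Let $\Delta(e)$ be the Hill discriminant. The entire function $2-\Delta$ has order $\frac12$, and its zeros are the periodic eigenvalues with their multiplicities \cite{Hill}. Its Hadamard product gives ${\rm tr}\,R=-\frac d{de}\ln(2-\Delta)$. Inside the lowest band $2-\Delta=2-2\cos\kappa$ has a positive derivative, so ${\rm tr}\,R<0$. $\square$

\subsection{Band reconnection and topological invariant}

We now prove Theorem \ref{t1}(a,b). Fix the sign of $g$. Let $\mathcal M$ be the set of pairs $(g,\text{state})$ with $|g|\le g_0$ and $\mu<\Lambda$. For $q>3$ we keep only the window $n=1$ and the outer sheets with $|\kappa|\le3\pi/2q$. This cuts the second subband along two circles, near which $\mathcal M$ is a product. We show that $\mathcal M$ is a three-dimensional manifold on which $|g|$ is a Morse function.

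{\it The equations in a window.} By Eq.~(\ref{s1}), $\nabla\Phi_0$ vanishes at the poles of the sphere, so $\nabla\Phi_0=O(s\sigma)$. By Eq.~(\ref{phi}), $|\nabla\Phi_1|\ge b/4$ for $s\le\frac12$. Every state therefore has
\begin{equation}
s>0,\qquad v_2/s=O(\sigma).\label{pole}
\end{equation}
The states are the common zeros of $G=-\partial_\theta\Phi/s$ and $F=-2\partial_\varphi\Phi/(bv_2s)$, where the derivatives are taken at fixed $\delta$. Equation (\ref{phi}) and the two lemmas give
\begin{align}
G&=J\eta-\tfrac12gIz+r_0-(v_2/s)\,\partial_\theta\Phi_1,\label{G}\\
F&=\sin\chi+r_1+L(\sin q\varphi+r_2),\label{F}
\end{align}
where
\begin{equation}
L=\lambda s^{q-1},\qquad\lambda=-\frac{2\Omega}{bv_2}\Big(-\frac g2\Big)^{q-1}.\label{lambda}
\end{equation}
The $r_j$ are analytic in the angles and in $(\eta,g,v_2)$, including at $s=0$, because the quantities divided by $s$ vanish there. Together with their angular derivatives, $r_0=O(\eta^2+g^2)$ and $r_1,r_2=O(\sigma)$. We do not assume that $\lambda$ is bounded. It measures the pinning force of the primary lattice against the drag of the secondary one.

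{\it Singular points.} From now on use $(\theta,\varphi,\chi,\eta)$ as independent variables. At a state, Eqs.~(\ref{pole}) and (\ref{G}) give
\[
\partial_\eta G=J+O(\sigma),\qquad s\partial_\theta G,\ \partial_\varphi G,\ \partial_\chi G=O(\sigma).
\]
Where $dF$ and $dG$ are independent, $\mathcal M$ is smooth and $g$ has no critical point. Otherwise $dF=c\,dG$, and the $\eta$ component gives $c=O(1+|L|)$. The equation $F=0$ and the other three components then show that
\[
\sin\chi+L\sin q\varphi,\quad L\cos q\varphi,\quad\cos\chi,\quad zL\sin q\varphi
\]
are all $O(\sigma(1+|L|))$. For small $\sigma$ the first two force $|L|\le2$. The first three then give $|L|=1+O(\sigma)$, and the fourth gives $z=O(\sigma)$.

Put $h=v_2^{1/(q-1)}$. At a singular point $|\lambda|=1+O(\sigma)$, so $g=O(h)$. Then $G=0$ gives $\eta=O(h)$, and hence $\sigma=O(h)$. Every singular point thus lies within $O(h)$ of one of the $2q$ points
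\begin{equation}
z=\cos\chi=\cos q\varphi=0,\qquad\lambda\sin q\varphi=-\sin\chi .\label{points}
\end{equation}
In particular, the formation of loops causes no singularity.

Near these points we use $g/h$ as a variable and solve $G=0$ for $\eta=O(h)$. The remaining equation is
\begin{equation}
\sin\chi+\lambda s^{q-1}\sin q\varphi+O(h)=0,\label{normal}
\end{equation}
and it is analytic in all variables, including $h$. It can be solved for $\lambda$, so $\mathcal M$ is smooth here too. At $h=0$, in terms of the displacements $\tilde\chi,\tilde\varphi$ from a point (\ref{points}),
\[
|\lambda|=1-\tfrac12\tilde\chi^2+\tfrac{q-1}2z^2+\tfrac{q^2}2\tilde\varphi^2+\cdots .
\]
This is a nondegenerate critical point of index one. For small $h$, the function $|g|$ therefore has exactly one critical point near each point (\ref{points}), of index one and with $|\lambda|=1+O(h)$. The symmetries (\ref{s1}) and (\ref{s2}) permute the $2q$ points transitively. They consequently share one critical value $g_n$, and Eq.~(\ref{lambda}) gives Eq.~(\ref{gn}). By Eq.~(\ref{s3}) they are real states. We choose $\epsilon_0$ so that $g_n<g_0$.

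{\it The tubes.} At $g=0$, Eq.~(\ref{phi}) is a small perturbation of a height function on the sphere. It has one minimum and one maximum, which form the lower and the upper linear subband. By Eq.~(\ref{F}) and continuity from $\eta=0$, they have $\chi\approx\pi$ and $\chi\approx0$ throughout the window. By Morse theory \cite{Milnor}, the level surfaces of $|g|$ change by isotopy between critical values, and each critical point of index one adds a tube.

To see what a tube joins, set $z=\eta=0$, where $G$ vanishes identically, and fix $\varphi$ at its value at the critical point. At $h=0$, the equation $F=0$ contains the arc $|\lambda|=|\sin\chi|$. It starts at $g=0$, $\chi=0$, passes over the critical point, and ends at $g=0$, $\chi=\pi$. The gradient of $F$ in $(\chi,g/h)$ does not vanish on it. The arc thus persists for small $h$, with $|g|$ monotone on each half. Its ends lie on different linear subbands, so every tube joins subband $n$ to subband $n+1$.

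Each tube lowers the Euler characteristic by two. For $q=3$, two tori and six tubes give $-12$, and three tori and twelve tubes give $-24$.

{\it Orientation and Chern numbers.} In a window, $\mathcal M$ is the transverse zero set of $\nabla\Phi$, a section of the oriented tangent bundle of the sphere. It is therefore oriented. Where the Hessian of $\Phi$ is invertible, the level surfaces carry the orientation $dk\wedge d\delta$ times the sign of its determinant. At $|\eta|=\eta_0$ the term $J\eta z$ dominates, and this sign is positive at both critical points. The orientation thus extends to all outer sheets as $dk\wedge d\delta$. The merged surfaces are orientable, with genus $7$ and $13$. By Stokes' theorem on $\mathcal M$, both $d$ and $C$ are constant between thresholds and add when components merge.

It remains to compute $C$ at $g=0$. As $v_2\to0$ the outer sheets become independent of $\delta$, and their Berry flux tends to zero. As $\eta$ increases through a window, the lower state passes from $\phi$ to $e^{-i\varphi}\bar\phi$ in the gauge $A>0$. Since $\varphi=t\delta+\chi$ and $\chi$ does not wind, its flux tends to $2\pi t$. The upper state passes from $\bar\phi$ to $e^{i\varphi}\phi$ in the gauge $B>0$, and its flux tends to $-2\pi t$. Hence the lowest subband has $C=1$. For $q=3$ the other two have $C=-1-1=-2$ and $C=1$. This completes the proof of Theorem \ref{t1}.

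\subsection{Stronger repulsion}

We prove Theorem \ref{t2}, beginning with part (b). That transition layers sit near critical points of an inhomogeneity is familiar \cite{Nakashima}. We give a direct estimate which is uniform over all solutions.

{\it Large $g$.} Let $x_0=\frac14$. Since $v_2<qv_1$, there are $l,c>0$ with $V'\ge c$ for $|x-x_0|\le2l$ and all $\delta$. Suppose that a real state $u$ with at most $N$ zeros per period vanishes at $x_0$. Below, $K$ denotes constants independent of $u,\delta,N$ and $g$. Put $\rho=(\mu-V)/g$ and $M=\max\rho$. Then $u''=2g(u^2-\rho)u$, and
\[
\mathcal H=\tfrac12u'^2-\tfrac g2(u^2-\rho)^2\quad\text{obeys}\quad
\mathcal H'=(\rho-u^2)V' .
\]
The maximum principle gives $u^2\le M$, so $M\ge1$ and $\rho-u^2\ge-K/g$. For large $g$ we have $\rho\ge3M/4$ and $|u''|\le2gM^{3/2}$. Landau's inequality $\|u'\|_\infty^2\le2\|u\|_\infty\|u''\|_\infty$ gives $|u'|\le2M\sqrt g$. Thus $\rho-u^2\ge M/2$ for $|x-x_0|\le1/(4\sqrt{gM})$. For any $x_\pm$ with $l\le\pm(x_\pm-x_0)\le2l$, it follows that
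\begin{equation}
\mathcal H(x_+)-\mathcal H(x_-)\ge\frac c{4\sqrt g}-\frac Kg .\label{jump}
\end{equation}

Each of these two ranges contains a zero-free open interval of length $l/2N$. By Sturm comparison, each third of such an interval contains a point with $2g(\rho-u^2)\le(6\pi N/l)^2$. At that point $|u^2-\rho|\le KN^2/g$. On the left, take one such point as $x_-$, so that $\mathcal H(x_-)\ge-KN^4/g$. On the right, take such points in the first and last thirds. The values of $u$ there differ by at most $KN^2/g$, so between them lies a point $x_+$ with $|u'|\le KN^3/g$. Then $\mathcal H(x_+)\le KN^6/g^2$.

These bounds contradict Eq.~(\ref{jump}) when $g\ge g_\infty N^8$ with $g_\infty$ large. The pinning criterion proves part (b). The constant $g_\infty$ is uniform for $v_2\le v_1$.

{\it Small $g$.} From here on $q=3$. For $g<g_1$, the real states on the lowest torus lie near $\phi_0$ or in the first window. The torus therefore has order one.

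Let $g_1<g\le g_0$. If a state has a single zero $y$ per period, then $\mu$ is the lowest Dirichlet eigenvalue of $H_0+V_2+g|\psi|^2$ on $[y,y+3]$. Test it with the real combination of $\phi_{\pm\pi/3}$ that vanishes at $y$. This gives $\mu\le E(\pi/3)+O(g+v_2)<\Lambda$. A connected family of order one with $\mu>\Lambda$ thus has no zeros at all, and $C=0$.

Any other connected family of order one lies in the set $\mu<\Lambda$ and avoids the real states of the second window. Every component of that set contains such states. For $g\le g_2$ the arcs of subsection C supply them. For $g>g_2$ the set is connected, and the extrema of $\Phi$ on the equator at $\eta=0$ supply them. They also include the singular points at $g=g_2$. Removing them leaves a surface without compact components. Every complex line bundle on it is trivial, so $C=0$ again.

{\it Intermediate $g$.} This range has no small parameter. Set $v_2=0$ for the moment, and let $U(y)$ be the minimum of
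\[
\mathcal E[u]=\big\langle\tfrac12u'^2+V_1u^2+\tfrac g2u^4\big\rangle
\]
over real $u\in H_0^1(y,y+3)$ with $\langle u^2\rangle=1$. If $u$ is a positive normalized solution on this interval, it is the ground state of $H_0+gu^2$. Hence
\[
\mathcal E[w]-\mathcal E[u]\ge\tfrac g2\langle(w^2-u^2)^2\rangle
\]
for all admissible $w$. So for $g>0$ there is exactly one such solution $u_y$, and it is the minimizer. The same argument applies when $v_2\ne0$. By uniqueness, $U$ is differentiable, with $U'(y)=\langle V_1'u_y^2\rangle$. The next lemma shows that this pinning potential is never flat.

\begin{lemma}\label{l3}
For $q=3$ and all $v_1,g>0$, we have $U(\frac12)<U(0)$.
\end{lemma}

{\it Proof.} Let $u$ be the minimizer on $[0,3]$. It is symmetric about $\frac32$. Fold it onto $0\le x\le\frac12$ by writing
\[
\bm u=(u_1,u_2,u_3)=\big(u(1+x),\,u(1-x),\,u(x)\big).
\]
All three components solve the same equation. At $x=0$ we have $u_1=u_2$ and $u_3=0$. At $x=\frac12$ we have $u_2=u_3$, $u_2'=-u_3'$ and $u_1'=0$. We will reverse the angular motion of $\bm u$ and rearrange its length.

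We first show that, for $x>0$, the $u_j$ satisfy the strict triangle inequalities. Two positive solutions with $v\le\tilde v$ at the ends of an interval are ordered inside it. Indeed, on a maximal subinterval where $v>\tilde v$, the Wronskian $v'\tilde v-\tilde v'v$ would increase strictly from a nonnegative to a nonpositive value. Comparing $u(x)$ with $u(1-x)$ on $[0,\frac12]$, and with $u(2-x)$ on $[0,1]$, gives $u_1\ge u_2\ge u_3$.

It remains to prove that $Y=(u_2+u_3-u_1)/u_1$ is positive. We use
\begin{gather*}
u_2^3+u_3^3-u_1^3=(u_2+u_3-u_1)(u_1^2+Q)-3u_1u_2u_3,\\
Q=u_2^2-u_2u_3+u_3^2+u_1(u_2+u_3)\ge0 .
\end{gather*}
The three equations then combine into
\[
-\tfrac12(u_1^2Y')'+gQu_1^2Y=3gu_1^2u_2u_3,
\]
with $Y(0)=Y'(\frac12)=0$. The right side is positive on $(0,\frac12]$. This excludes a nonpositive minimum there, so $Y>0$.

Now write $\bm u=\varrho\bm\nu$ with $|\bm\nu|=1$. Put $W=\sum_j\nu_j^4$, and introduce $\tau=\int_0^x\varrho^{-2}dx\in[0,\tau_0]$. Then
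\begin{multline}
\tfrac32\mathcal E=\int_0^{1/2}\big(\tfrac12\varrho'^2+V_1\varrho^2\big)dx\\
+\tfrac12\int_0^{\tau_0}\big(|\dot{\bm\nu}|^2+g\varrho^6W\big)d\tau,\label{polar}
\end{multline}
and $\ddot{\bm\nu}=-|\dot{\bm\nu}|^2\bm\nu+\frac g2\varrho^6\nabla W$, with the gradient taken on the unit sphere. Heron's formula reads $1-2W=\ell_0\ell_1\ell_2\ell_3$, where $\ell_0=\nu_1+\nu_2+\nu_3$ and $\ell_j=\ell_0-2\nu_j$. All four factors are positive for $\tau>0$, and
\[
\frac{d^2}{d\tau^2}\ln(1-2W)=-4|\dot{\bm\nu}|^2
-\sum_j\frac{\dot\ell_j^2}{\ell_j^2}-\frac{g\varrho^6|\nabla W|^2}{1-2W}.
\]
The right side could vanish only at an equilibrium of $\bm\nu$. It is therefore negative, because $W=\frac12$ at $\tau=0$ and $W<\frac12$ afterwards. The boundary conditions give $\dot W(\tau_0)=0$. Hence $W$ decreases strictly along the path.

Let $\varrho_*$ be the nonincreasing rearrangement of $\varrho$ on $[0,\frac12]$. Put $\tau_*=\int_0^x\varrho_*^{-2}dx$, and define $w$ on $[0,\frac32]$ by
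\[
\big(w(x),\,w(1-x),\,w(1+x)\big)=\varrho_*(x)\,\bm\nu\big(\tau_0-\tau_*(x)\big).
\]
The end values of $\bm\nu$ make $w$ continuous, with $w(\frac32)=0$. Its even extension is normalized and admissible for $U(-\frac32)=U(\frac12)$.

No term of Eq.~(\ref{polar}) increases when $u$ is replaced by $w$. Monotone rearrangement does not increase $\int\varrho'^2$ \cite{Kawohl}. It does not increase $\int V_1\varrho^2$, since $V_1$ increases on $[0,\frac12]$. The term $\int|\dot{\bm\nu}|^2d\tau$ is unchanged. Finally, $\varrho_*$ has the same distribution in $\tau_*$ as $\varrho$ has in $\tau$, and it is ordered oppositely to the reversed $W$. The last term is thus minimal by the Hardy-Littlewood inequality. So $U(\frac12)\le U(0)$.

Suppose that equality holds. Since $V_1$ increases strictly, $\varrho=\varrho_*$. Equality in the last term then reads
\[
\int_0^{\tau_0/2}\!\big[\varrho^6(\tau)-\varrho^6(\tau_0-\tau)\big]
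\big[W(\tau)-W(\tau_0-\tau)\big]d\tau=0,
\]
which forces $\varrho$ to be constant. In that case $w(x)=u(\frac32-x)$ on $[0,\frac32]$. Both $u$ and $w$ are minimizers and solve Eq.~(\ref{gp}), so $V_1(x)-V_1(\frac32-x)=2V_1(x)$ is constant. This is false. $\square$

We claim that, for small $v_2$ and every $g\in[g_0,g_\infty]$, some point is a zero of no state with one zero per period, whatever the value of $\delta$. Otherwise there is a sequence $v_2\to0$, $g\to\bar g>0$ along which every point is such a zero. By Lemma \ref{l3} we can choose $y$ with $U'(y)\ne0$ at $g=\bar g$. The states that vanish at $y$ are Dirichlet minimizers, so up to sign they converge uniformly on $[y,y+3]$ to $u_y$. Multiplying Eq.~(\ref{gp}) by $\psi'$ shows that every real Bloch state has $\langle V'\psi^2\rangle=0$. In the limit this gives $U'(y)=0$, a contradiction. The pinning criterion now completes the proof of Theorem \ref{t2}.

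\section{Summary}\label{summary}

For a weak period-three superlattice, the Chern numbers $(1,-2,1)$ reported in Ref.~\cite{Liu} belong to three disjoint tori of nonlinear Bloch states up to $|g|=\min(g_1,g_2)\propto\sqrt{v_2}$. This is parametrically beyond the loop threshold, where earlier definitions stop applying. The tori then reconnect, and no larger repulsion restores the invariant of the lowest band. For period $q$ the lowest band survives up to $|g|\propto v_2^{1/(q-1)}$. These thresholds are sharp at every depth of the primary lattice.

We have not computed $\epsilon_0$, so we do not decide on which side of the threshold the particular numerical parameters of Ref.~\cite{Liu} lie. Attractive interactions are covered only for $|g|\le g_0$. The invariant describes stationary Bloch states. Adiabatic transport along a looped band, and the edge solitons and their stability, are separate questions that we have not addressed.

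\end{document}
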